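\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\I}{\mathrm{I}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf On compact hyperbolic Coxeter $d$-polytopes\\ with fewer than $2d$ facets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{11cm}{\small {\it Abstract.}
We prove that a compact hyperbolic Coxeter $d$-polytope has at least $2d$ facets if $d\ge 9$, and that Bugaenko's polytope with $11$ facets is the only compact Coxeter $8$-polytope with at most $14$ facets. In particular, the largest dimension of a compact Coxeter $d$-polytope with $d+6$ facets is exactly $7$.}
\end{center}

\tableofcontents

\section*{Introduction}

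A convex polytope in the hyperbolic space $\mathbb H^d$ is a Coxeter polytope if each of its dihedral angles equals $\pi/m$ for some integer $m$. The compact ones are the fundamental chambers of cocompact reflection groups. Examples are known only for $d\le 8$, those of dimensions $7$ and $8$ being due to Bugaenko~\cite{Bu1,Bu2}. Vinberg~\cite{V1} proved that $d\le 29$, and the recent preprint~\cite{Ko} gives $d\le 17$.

More is known when the number $d+k$ of facets is small. Compact Coxeter polytopes with $k\le 3$ are classified in~\cite{L,K,E2,E1,T}. The only one of dimension greater than $6$ is Bugaenko's $8$-polytope $P_8$ with $11$ facets. For $k=4$, Felikson and Tumarkin~\cite{FT1} proved the sharp bound $d\le 7$ and the uniqueness of the $7$-polytope. This class was later listed for $d=4,5$ by Burcroff~\cite{Bur} and by Ma and Zheng (see the account in~\cite{Bur}), and for $d=6$ by Mcleod~\cite{Mc}. Burcroff also obtained an upper bound for $d$ growing like $4k$, and refined it for $5\le k\le 10$.

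\medskip

In this paper we treat all values of $k$ at once. We show that
\begin{itemize}
\item $P_8$ is the only compact Coxeter $8$-polytope with at most $14$ facets (Theorem~\ref{th8});
\item a compact Coxeter $d$-polytope with $d\ge 9$ has at least $2d$ facets (Theorem~\ref{th9}).
\end{itemize}
Thus the bound $d\le 7$ of~\cite{FT1} persists for $k=5$ and $k=6$, and it is attained for $k=6$. For every $k$ we have $d\le\max(8,k)$. We do not decide whether an $8$-polytope with $15$ facets exists, nor whether there are any compact Coxeter polytopes with $d\ge9$.

Passing to Coxeter faces and counting bad neighbors is the approach of~\cite{FT1} and~\cite{Bur}, and local determinants come from~\cite{V1}. To these tools we add lower bounds, valid in all large dimensions, for the number of neighbors of a subdiagram. Our computations can be checked with a calculator. One of the results we quote, the theorem of~\cite{Mc}, is computer assisted; it enters only through Proposition~\ref{known}(b).

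Section~\ref{prelim} collects the tools. In Section~\ref{tame} we estimate the number of neighbors of a subdiagram combinatorially, and in Section~\ref{without} we settle the diagrams containing neither $H_4$ nor $F_4$. In Section~\ref{pairs} we use coverings of the sphere at infinity to treat diagrams with two orthogonal subdiagrams of these types. The theorems are proved in Sections~\ref{dim8} and~\ref{dim9}.

\section{Preliminaries}\label{prelim}

By a polytope we mean a compact hyperbolic Coxeter polytope. Throughout, $P$ is a $d$-polytope with Coxeter diagram $\Sigma$. If a face $F$ of $P$ (possibly $P$ itself) has $\dim F+k$ facets, we put
$$k(F)=k,\qquad \delta(F)=\dim F-k.$$
So $P$ has at least $2d$ facets if and only if $\delta(P)\le0$.

\subsection*{Coxeter diagrams}

{\bf 1.} We use the terminology of~\cite{V2} and~\cite{FT1}. The nodes of $\Sigma$ are identified with the outward unit normals to the facets in $\mathbb R^{d,1}$, and the weight of an edge $ab$ is $-(a,b)$. An edge is either {\it dotted} (of weight greater than $1$) or {\it ordinary}, of weight $\cos\frac\pi m$, where $m\ge 3$ is its {\it label}. Edges with labels $3,4,5$ are called simple, double, triple. We write $X+Y$ for the subdiagram spanned by $X$ and $Y$, and $X-x$ for $X$ with the node $x$ deleted. The nodes outside $X$ joined with $X$ are its {\it neighbors}; the other nodes outside $X$ span the subdiagram $X^\perp$.

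The following facts can be found in~\cite{V2}. The diagram $\Sigma$ has no parabolic subdiagrams. Its elliptic subdiagrams $X$ correspond to the faces $P(X)$ of dimension $d-|X|$. The facets of $P(X)$ correspond to the nodes $a\notin X$ for which $X+a$ is elliptic, and we identify them with these nodes. Every non-elliptic subdiagram $L$ contains a Lann\'er diagram, and $L^\perp$ is elliptic.

Lann\'er diagrams have order at most $5$, and those of order $5$ contain $H_4$ or $F_4$. Those of order $4$ are the linear diagrams $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, the star with labels $5,3,3$, and five cycles, each having a multiple edge. We denote by $\Lambda$ the cycle $y_1y_2y_3y_4$ in which $y_2y_3$ is double and the other edges are simple. The list of Lann\'er diagrams implies the following.
\begin{itemize}
\item[(T)] A subdiagram without dotted edges is elliptic if it is simply laced, or if it is a tree with labels at most $4$.
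\end{itemize}

{\bf 2.} A neighbor $a$ of an elliptic subdiagram $S$ is {\it good} if $S+a$ is elliptic, and {\it bad} otherwise. If $b(S)$ is the number of bad neighbors, then
\begin{equation}\label{delta}
\delta(P)=\delta(P(S))+|S|-b(S).
\end{equation}
For a bad neighbor write $a=\bar a+a^\perp$, where $\bar a$ is the projection of $a$ to the span of $S$. The number
$$\gamma(S,a)=(\bar a,\bar a)-1=-(a^\perp,a^\perp)$$
is positive and increases with the weights of the edges. Up to sign it is the local determinant of~\cite{V1}. Suppose that two such diagrams $S+a$ and $S'+a'$ are disjoint and joined only by an edge $aa'$ of weight $c$. Then $(a^\perp,a'^\perp)=-c$, and the reverse Cauchy--Schwarz inequality gives
\begin{equation}\label{lor}
\gamma(S,a)\,\gamma(S',a')\le c^2 .
\end{equation}
For a node $e$ of a Lann\'er diagram $L$, evaluation at the smallest possible labels gives
\begin{equation}\label{gam}
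\gamma(L-e,e)>\begin{cases}
0.327&\text{if $|L|=3$ and $e$ is a leaf whose edge has label $\le4$,}\\
0.47&\text{if $L$ is a cycle,}\\
0.70&\text{if $L$ is a cycle and both edges at $e$ are simple.}
\end{cases}
\end{equation}

\subsection*{Faces of Coxeter polytopes}

An elliptic subdiagram $S$ is {\it closed} if it has no good neighbors. Then $P(S)$ is a Coxeter polytope with diagram $S^\perp$. Subdiagrams $H_4$ and $F_4$ are always closed. We also need a special case of the results of Borcherds~\cite{Bo} and Allcock~\cite[Th.~2.2]{Al}.

\begin{prop}[see {\cite[Section~1]{FT1}}]\label{all}
If $S$ is of type $B_2$ or $B_3$, then $P(S)$ is a Coxeter polytope whose diagram contains $S^\perp$. If $\Sigma$ contains neither $H_4$ nor $F_4$, the same holds for the diagram of $P(S)$.
\end{prop}

Let $Y$ be the set of facets of a face $P(X)$. Every Lann\'er subdiagram of $X+Y$ has at least two nodes in $Y$, and a node of $Y$ has at most one edge to each component of $X$.

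\begin{lemma}\label{trans}
Suppose that $X+Y$ contains neither $H_4$ nor $F_4$, and that a set $T\subset X$ with $|T|\le2$ meets all Lann\'er subdiagrams of $X+Y$. Then $\dim P(X)\le 2|T|$. If $T=\{e\}$ and $\dim P(X)=2$, then $Y+e$ is a Lann\'er diagram of order $4$, and $X$ together with any two nodes of $Y$ is elliptic.
\end{lemma}

\begin{proof}
The diagram $X+Y-T$ is elliptic, so $k(P(X))\le|T|$. Hence $P(X)$ is a point or, combinatorially, a product of at most $|T|$ simplices. The facets coming from one factor form a minimal set $M$ for which $X+M$ is non-elliptic. A Lann\'er subdiagram of $X+M$ contains $M$ and a node of $T$, so $|M|\le3$. Both statements follow.
\end{proof}

\subsection*{Polytopes with few facets}

The diagram of $P_8$ consists of a linear diagram $v_1\dots v_9$ with labels $5,3,3,3,3,3,3,5$ and a dotted edge whose ends are joined by simple edges with $v_4$ and $v_6$ respectively.

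A {\it cyclic prism} is a $4$-polytope with diagram $\Lambda+y_5+y_6$ of the following kind. The edge $y_5y_6$ is dotted. The only edge from $y_5$ to $\Lambda$ is a simple edge $y_5y_4$. There is at most one edge from $y_6$ to $\Lambda$, and it is simple and ends in $y_1$ or $y_4$.

\begin{prop}\label{known}
{\rm (a)} If $d\le7$, then $\delta(P)\le3$.

{\rm (b)} If $4\le d\le 6$, $\delta(P)\ge2$, and $\Sigma$ contains neither $H_4$ nor $F_4$, then $P$ is a cyclic prism.

{\rm (c)} If $d=8$ and $\Sigma$ contains the diagram of $P_8$, then $P=P_8$.
\end{prop}

Parts (a) and (b) are read off from the lists in~\cite{L,K,E2,T} and from~\cite[Th.~1.1]{Mc}, which states that the $6$-polytope with $10$ facets is unique; its diagram contains $H_4$. Part (c) follows from~\cite[Lemma~1]{FT2}.

\subsection*{Coverings}

Let $S=\{x_1,x_2,\dots\}$ be closed, and let $B$ be the set of its neighbors. For $a\in B$ the vector $a^\perp$ determines a point $o_a\in P(S)$. For $z\in P(S)$ put
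$$s_a(z)=\gamma(S,a)\sinh^2\dist(z,o_a).$$
If $z$ is the vertex $P(S+R)$, then $s_a(z)$ is the squared length of the projection of $a$ to the span of $R$.

Let $w$ be a unit vector in the span of $S$ with $(w,x)\le0$ for all $x\in S$. We say that $a$ {\it covers $w$ over $z$} if $(a,z+w)>0$. The vector $z+w$ is isotropic and $P$ is compact, so {\it every such $w$ is covered over every $z$ by some $a\in B$}. We have $(\bar a,w)\ge 0$ and $(a,z)=-\sqrt{\gamma(S,a)+s_a(z)}$. Therefore $a$ covers $w$ over $z$ if and only if
\begin{equation}\label{cov}
(\bar a,\bar a)-(\bar a,w)^2+s_a(z)<1 .
\end{equation}
Let $w_i$ be the vector $w$ orthogonal to $S-x_i$. For $a\in B$ put
$$u_i=(a,w_i),\qquad t_i=(\bar a,\bar a)-u_i^2 .$$
Then $t_i<1$ if and only if $S-x_i+a$ is elliptic. The set of such $a$ is denoted by $B(i)$; by~\eqref{cov} it is not empty. A node $a\in B(i)$ covers $w_i$ over the open ball with center $o_a$ and radius $\operatorname{artanh}\rho_i$, where $\rho_i=\sqrt{1-t_i}/u_i$.

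The nodes of $H_3$, $H_4$ and $F_4$ are numbered along the diagram. In $H_3$ and $H_4$ the triple edge is $x_1x_2$.

\section{Neighbors of closed subdiagrams}\label{tame}

\begin{lemma}\label{dual}
Let $S$ and $X$ be closed subdiagrams, and let $X$ contain a neighbor $a$ of $S$. Then $k(P(X))\le b(S)-1$.
\end{lemma}

\begin{proof}
The diagram $X^\perp\cap S^\perp$ is not joined with the non-elliptic diagram $S+a$, so it is elliptic. Hence $X+(X^\perp\cap S^\perp)+(X^\perp\cap S)$ is elliptic and has at most $d$ nodes. The remaining nodes of $X^\perp$ are neighbors of $S$ different from $a$.
\end{proof}

We call the diagrams $G_2^{(m)}$ ($m\ge5$), $H_3$, $H_4$ and $F_4$ {\it special}. Every special subdiagram lies in a closed special one. A node is {\it tame} if it belongs to no special subdiagram. A connected elliptic subdiagram containing a tame node has type $A$, $B$, $D$ or $E$.

In the rest of this section we assume that
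\begin{itemize}
\item[$(*)$] $S$ is a closed special subdiagram, all its neighbors are tame, and $\Sigma$ has no subdiagram $H_4$ or $F_4$ except possibly $S$.
\end{itemize}
We put $n=d-|S|$.

\begin{lemma}\label{wall}
Let $\sigma\subset B(i)$ be a maximal set for which $S-x_i+\sigma$ is elliptic.

{\rm (a)} If $|\sigma|=1$, then $n\le3$.

{\rm (b)} Suppose that $|\sigma|=2$ and no dotted edge joins $\sigma$ with $S$. Then $n\le6$. If $|S|\ge3$, then $S-x_i+\sigma$ lies in an elliptic diagram $E$ in which at least $n-3$ nodes of $\sigma$ have two neighbors from $S^\perp$.

{\rm (c)} If, under the assumptions of {\rm (b)}, $|S|\ge 3$ and $n\ge5$, then all edges joining $\sigma$ with $S$ are simple, and no connected simply laced subdiagram of $S$ is joined with both nodes of $\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma=\{a\}$ or $\sigma=\{a,a'\}$. Choose a maximal set $\tau$ of neighbors of $a$ in $S^\perp$ for which $X=S-x_i+\sigma+\tau$ is elliptic. Then
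\begin{equation}\label{n}
n=\dim P(X)+|\sigma|+|\tau|-1 .
\end{equation}
The nodes of $\tau$ are mutually orthogonal and $|\tau|\le3$. By (T), $|\tau|\le2$ if $a$ has an ordinary edge to $S$. The set $Y$ of facets of $P(X)$ lies in $(S+a)^\perp$, so it is elliptic. Hence every Lann\'er subdiagram of $X+Y$ meets $\tau+\sigma-a$. If $|\tau|\le1$, Lemma~\ref{trans} gives $n\le3$ in (a) and $n\le6$ in (b).

So we may assume that $|\tau|\ge2$, or that we are in (b) with $|S|\ge3$. In both cases, for each $e\in\tau$ the node $a$ has an ordinary edge to some node $x\ne e$ of $S+\tau$.

Let $L\subset X+Y$ be a Lann\'er diagram not containing $a'$. It has order $3$ or $4$ and contains an edge $ey$ with $e\in\tau$, $y\in Y$. Since $a$ is tame, the edges joining $\tau$ with $Y$ have labels at most $4$. The edge $ae$ is simple, for otherwise the path $xaey$ is $F_4$ by (T).

We claim that $L\cap X=\{e\}$. If $a\in L$, then $|L|=4$ and $a$ is a leaf of $L$ with a simple edge, so $a$ lies in a subdiagram $H_3$. If $L$ contains a second node of $\tau$, then $L$ is linear with both ends in $\tau$. So $L=[3,5,3]$, and $a$ lies in a subdiagram $H_4$. This proves the claim. Likewise, if $L$ were a tree of order $4$, then $a$ would lie in a subdiagram $H_4$ or $F_4$. Thus $L$ is a cycle, or a linear diagram of order $3$ with leaf $e$. By~\eqref{lor} and~\eqref{gam}, the existence of $L$ implies $\gamma(S,a)<0.77$.

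\medskip\noindent
{\bf Case 1:} $|S|\ge3$, or $a$ has a dotted edge to $S$. Here $\gamma(S,a)>0.8$; the minimum $0.809$ occurs when $S=H_3$ and $a$ is joined only with $x_3$, by a double edge. So $L$ does not exist. In (a) we get $n=|\tau|\le3$.

In (b), Lemma~\ref{trans} gives $\dim P(X)\le2$. If equality holds, then $Y+a'$ is a Lann\'er diagram of order $4$. A tame leaf of such a diagram can only be the end of the double edge of $[5,3,4]$. This is impossible for $a'$, since a neighbor of $a'$ in $S$ would then give $F_4$ or $\widetilde C_2$. So $a'$ has two neighbors in $Y$, and we add them to $X$ to obtain $E$. If $\dim P(X)<2$, we put $E=X$. Now (b) follows from~\eqref{n}.

In (c), let $E_0\subset E$ consist of $\sigma$, the two nodes of $\tau$ and the two nodes of $Y$. A node of $\sigma$, its two chosen neighbors and any of its neighbors in $S$ span a star, whose edges are simple by (T). Any further edge of $E_0$ either ends in $\sigma$, and so in a branch node of $E$, or extends such a star to a tree. So it is simple too. If $J\subset S$ were connected, simply laced and joined with $a$ and $a'$, then $J+E_0$ would be connected and simply laced with two branch nodes. This contradicts (T).

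\medskip\noindent
{\bf Case 2:} $|S|=2$, $|\tau|=2$, and $a$ has an ordinary edge to $x\in S$. Then $x+a+\tau$ is $D_4$. By (T), the neighbors in $Y$ of a node $e\in\tau$ are attached by simple edges and are mutually joined. So $L-e$ is a multiple edge $yy'$. Different multiple edges of $Y$ lie in different components of $Y$, so two diagrams $L$ with different edges $yy'$ would be disjoint and not joined. Hence all the diagrams $L$ contain the same edge $yy'$.

Add $y$ to $X$ if some $L$ exists. Then $y'$ is not a facet of the resulting face, and Lemma~\ref{trans} applies to this face with $T=\sigma-a$. Thus $\dim P(X)\le 2|\sigma|-1$, and~\eqref{n} gives $n\le3|\sigma|$.
\end{proof}

\begin{lemma}\label{count}
Assume $(*)$. If $n\ge4$, then $b(S)\ge|S|$. If $d\ge9$, then $b(S)>|S|$.
\end{lemma}

\begin{proof}
Let $n\ge4$ and $b=b(S)$. Call $a,a'\in B(i)$ {\it partners} in $B(i)$ if $S-x_i+a+a'$ is elliptic. By Lemma~\ref{wall}(a), every node of $B(i)$ has a partner; in particular $|B(i)|\ge2$. A node lying in two sets $B(i)$ has no dotted edge to $S$.

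\medskip\noindent
{\bf Case 1:} $|S|=2$. We have $b\ge2$. If $b=2$, then $B(1)=B(2)=B$, and $d\le8$ by Lemma~\ref{wall}(b).

\medskip\noindent
{\bf Case 2:} $S=H_3$. Call a neighbor {\it full} if its only edge to $S$ is a double edge to $x_3$. Two full nodes are not partners in $B(1)$ or $B(2)$, so each of these sets contains a node that is not full. Such a node is joined with $x_1$ or $x_2$ and, being tame, is not in $B(3)$. So $b\ge3$.

If $b=3$, there is only one such node, and it lies in $B(1)\cap B(2)$. Apply Lemma~\ref{wall}(c) to this node and its full partner in $B(1)$. We get $d\le7$.

\medskip\noindent
{\bf Case 3:} $S=H_4$. Call a neighbor {\it full} if its only edge to $S$ is a simple or double edge to $x_4$. By tameness, the nodes of $B(3)$ are not joined with $x_1,x_2$, and those of $B(4)$ are not joined with $x_1,x_2,x_3$. By tameness and (T), the only edge from a neighbor to $S$ cannot be an ordinary edge to $x_3$. Hence a node that is not full lies in at most one of the sets $B(1)\cup B(2)$, $B(3)$, $B(4)$. If there are no full nodes, then $b\ge6$.

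Two full nodes $a,a'$ are not partners in $B(i)$ for $i\le3$. Indeed, otherwise $x_3,x_4,a,a'$ span $D_4$. By (T), neither $a$ nor $a'$ has two neighbors from $S^\perp$ in an elliptic diagram containing $x_4,a,a'$. If $B(i)$ consists of full nodes only, then $\{a,a'\}$ is maximal, and this contradicts Lemma~\ref{wall}(b). We need the statement only under this last assumption. It shows that each of $B(1),B(2),B(3)$ contains a node that is not full. So does $B(4)$ if the full node is unique. Therefore $b\ge4$.

Let $b=4$ and $d\ge9$. If there are two full nodes, they form $B(4)$, and both are joined with $x_4$. If there is one, then $B(1)=B(2)$ consists of it and a node $a'$ joined with $x_1$ or $x_2$. By Lemma~\ref{wall}(c) the edges from $a'$ to $S$ are simple, so by tameness $a'$ is joined with both $x_1$ and $x_2$. Then both nodes of $B(1)$ are joined with $x_2+x_3+x_4$. In either case we contradict Lemma~\ref{wall}(c).

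\medskip\noindent
{\bf Case 4:} $S=F_4$. By (T), a node lying in two sets $B(i)$ has exactly two edges to $S$. If it is joined with just one of $x_2,x_3$, it lies in a subdiagram $F_4$, $\widetilde B_3$ or $\widetilde C_2$. So either it is joined with $x_2$ and $x_3$ and lies only in $B(2)$ and $B(3)$, or it is joined with $x_1$ and $x_4$. In the latter case both edges are simple, and we call the node {\it full}.

Two full nodes are never partners, so every $B(i)$ contains a node that is not full. This gives three such nodes, and six if there is no full node. Hence $b\ge4$. If $b=4$, then $B(2)=B(3)$ consists of two nodes joined with $x_3+x_4$, and $d\le8$ by Lemma~\ref{wall}(c).
\end{proof}

\section{Diagrams containing neither $H_4$ nor $F_4$}\label{without}

In this section $\Sigma$ contains neither $H_4$ nor $F_4$.

\begin{lemma}\label{four}
Suppose that all labels in $\Sigma$ are at most $4$ and that $\Sigma$ has a Lann\'er subdiagram of order greater than $2$. If every double edge has at most one bad neighbor, then $d\le6$. If every double edge has at most two, then $d\le8$.
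\end{lemma}

\begin{proof}
The Lann\'er subdiagrams of order greater than $2$ are triangles and squares containing a double edge. We begin with three remarks.

(i) A good neighbor of a double edge is attached to it by one simple edge. Any two good neighbors are joined, for otherwise we get $\widetilde B_3$ or $F_4$. A bad neighbor is joined with both ends, or has a dotted edge to one of them.

(ii) Two disjoint Lann\'er cycles cannot be joined by just one edge if this edge is ordinary. A double edge gives $F_4$ or $\widetilde C_2$. A simple edge with both ends on double edges gives $\widetilde C_3$. Any other simple edge contradicts~\eqref{lor} and~\eqref{gam}, since $0.47\cdot0.70>\frac14$.

(iii) Let $L$ be a Lann\'er diagram, and let $X$ be a maximal elliptic subdiagram of the diagram spanned by $L$ and its neighbors. The set $Y$ of facets of $P(X)$ lies in $L^\perp$, so it is elliptic. Hence a Lann\'er diagram $L'\subset X+Y$ is a cycle with one or two nodes in $X$. These nodes are joined with $Y$, so $L'\cap L=\emptyset$. If there are two, they are joined with each other or lie in different components of $X$.

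\medskip\noindent
{\bf Case 1:} $\Sigma$ contains a Lann\'er triangle $L=xyv$, where $xy$ is double. Call $L$ {\it two-sided} if at each of $x,y$ there is a good neighbor of $xy$ not joined with $v$. Choose $L$ two-sided if possible. If $xy$ has a bad neighbor $c\ne v$, we may assume that $c$ is joined with $x$. Take $X$ as in (iii) containing $x$ and $v$ and, if $L$ is two-sided, a good neighbor of $xy$ attached to $x$. Besides $x$, $v$ and possibly $c$, the diagram $X$ consists of at most two neighbors of $v$ and, by (i), at most two good neighbors of $xy$.

If $e\in X$ is a good neighbor of $xy$, then by (T) its neighbors in $Y$ are attached by simple edges and are mutually joined. Let $L'\subset X+Y$ be a Lann\'er diagram with $c\notin L'$.

Suppose that $L'\cap X=\{e,e'\}$. By (iii) one of these nodes, say $e$, is not joined with $x+v$, so it is a good neighbor of $xy$ attached to $y$. Then $L'$ is a square $ee'z'z$, and $ez$, $zz'$ are simple by (T). If $e'$ were not joined with $xy$, the other two edges would also be simple. So $e'$ is a good neighbor of $xy$, the edge $e'z'$ is simple, and $ee'$ is double. By (i) applied to $ee'$ and the nodes $y,z$, the node $e'$ is joined with $y$. Thus $ee'y$ is a two-sided triangle. By the choice of $L$ and $X$, the diagram $X$ contains a third good neighbor of $xy$, a contradiction.

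So $L'\cap X=\{e\}$. By (ii), $e$ is joined with $y$ and $v$. Then $e$ is a good neighbor of $xy$, and $L'=ezz'$, where $z,z'$ are the only neighbors of $e$ in $Y$. By (i), $X$ contains at most one such node $e$, and we have counted it twice above.

Put $X'=X+z$ if $L'$ exists, and $X'=X$ otherwise. Then $X'$ has at most $6$ nodes different from $c$, and Lemma~\ref{trans} applies to $X'$ with $T=X'\cap\{c\}$. If $c\notin X'$, then $d\le6$. Otherwise $|X'|\le7$ and $\dim P(X')\le2$. If this dimension is $2$, then $c$ is a branch node of an elliptic diagram containing $X'$. Then $v$, which lies in the same component, is not a branch node, and $|X'|\le6$. So $d\le8$.

\medskip\noindent
{\bf Case 2:} there is no Lann\'er triangle. Let $L=xyhg$ be a Lann\'er square with $xy$ double. Every bad neighbor of $xy$ has a dotted edge to $x$ or $y$. If there are any, we may assume that one of them has a dotted edge to $x$; denote the other one, if it exists, by $c$. Take $X\supset x+g+h$ as in (iii). A good neighbor of $xy$ outside $L$ is joined with $g$ and $h$, so it is not in $X$. Hence $X$ consists of $x,g,h$, possibly $c$, and at most two further nodes, each joined with $L$ by a single edge ending in $g$ or $h$. By (ii) and (iii), every Lann\'er subdiagram of $X+Y$ contains $c$. Lemma~\ref{trans} gives $d\le5$ if $c\notin X$, and $d\le8$ otherwise.
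\end{proof}

\begin{lemma}\label{A}
If $d\ge5$, then $\delta(P)\le1$. If $d\ge9$, then $\delta(P)\le0$.
\end{lemma}

\begin{proof}
Take a counterexample of least dimension. By Proposition~\ref{known}(b), $d\ge7$.

Suppose that all labels are at most $4$. By~\eqref{delta} and Proposition~\ref{all}, every double edge has at most $3-\delta(P)$ bad neighbors. So by Lemma~\ref{four} all Lann\'er subdiagrams are dotted edges. Let $P(V)$ be a vertex. For each $v\in V$ there is $v'\notin V$ such that $V-v+v'$ is elliptic, and $vv'$ must be dotted. The $d$ nodes $v'$ are therefore distinct, and $\delta(P)\le0$, a contradiction.

Hence $\Sigma$ contains a closed special subdiagram $S$, of order $2$ or $3$. Suppose that $P(S)$ is not a cyclic prism. Then $\delta(P(S))\le1$. By~\eqref{delta}, $b(S)<|S|$ if $d\le 8$, and $b(S)\le|S|$ if $d\ge9$. If a closed special subdiagram $X$ contained a neighbor of $S$, Lemma~\ref{dual} would give $\delta(P(X))\ge3$. Since $\dim P(X)\ge4$, this is impossible. So $(*)$ holds, and we contradict Lemma~\ref{count}.

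It remains to consider the case when $P(S)$ is a cyclic prism. Then $d=7$, $S=H_3$ and $b(S)\le3$. If $b(S)\le2$, the previous argument applies. Let $b(S)=3$. Every neighbor $a$ of $S$ is joined with $\Lambda$. Suppose that $a$ is a bad neighbor of neither of the subdiagrams $\Lambda-y_1$, $\Lambda-y_4$ of type $B_3$. Then it is joined with $\Lambda$ by a single simple edge, ending in $y_1$ or $y_4$. Since $\gamma(S,a)>0.8$, this contradicts~\eqref{lor} and~\eqref{gam}.

So one of these two subdiagrams has at least three bad neighbors, counting the fourth node of $\Lambda$. The corresponding face is a Coxeter $4$-polytope with $\delta\ge2$, so it is a cyclic prism. But its diagram contains the triple edge of $S$, a contradiction.
\end{proof}

\section{Orthogonal subdiagrams of types $H_4$ and $F_4$}\label{pairs}

In this section $S$ and $S'\subset S^\perp$ are subdiagrams of type $H_4$ or $F_4$, and $Z=P(S+S')$. Primes refer to $S'$. Denote by $A$, $A'$ and $C$ the sets of neighbors of $S+S'$ joined with $S$ only, with $S'$ only, and with both.

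Angles are measured in degrees. The vectors $w_i\cos\theta+w'_j\sin\theta$ with $0\le\theta\le90$ form the {\it arc} $(i,j)$, and we denote its points by $(i,j;\theta)$. By~\eqref{cov}, a node $a$ covers this point over $z\in Z$ if and only if
\begin{equation}\label{arc}
(u_i\sin\theta-u'_j\cos\theta)^2+t_i+t'_j+s_a(z)<1 .
\end{equation}
The solutions $\theta$ for $s_a=0$ form the {\it range} of $a$ on the arc, and we say that $a$ {\it reaches} these points. If $t_i+t_j'\ge1$, the node is {\it absent} from the arc. Otherwise the range has midpoint and half-length
\begin{equation}\label{range}
\arctan\frac{u'_j}{u_i},\qquad \varphi=\arcsin\sqrt{\frac{1-t_i-t'_j}{u_i^2+u_j'^2}} .
\end{equation}
Both ends of the range decrease with $u_i$ and increase with $u_j'$. The node covers points of the arc only over those $z$ for which $\tanh\dist(z,o_a)<\sin\varphi$. If a node of $C$ reaches two angles $\theta_1<\theta_2$, then eliminating $u_j'$ or $u_i$ from~\eqref{arc} gives
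\begin{equation}\label{two}
\sin(\theta_2-\theta_1)<\rho_i(\cos\theta_1+\cos\theta_2),\qquad
\sin(\theta_2-\theta_1)<\rho'_j(\sin\theta_1+\sin\theta_2).
\end{equation}
A node of $A$ reaches only angles $\theta<\arcsin\rho_i$, and only nodes of $A$ reach $\theta=0$. The symmetric statements hold for $A'$. In particular, $A$ and $A'$ are not empty.

We denote by $c_l$ the weight of the edge from a given neighbor to $x_l$ (zero if there is no edge). The formulas for $u_i$ below come from the inverse Gram matrix of $S$.

\subsection*{Two subdiagrams of type $H_4$}

For $S=H_4$ we have
\begin{align*}
u_1&=7.4049c_1+8.9861c_2+5.9907c_3+2.9953c_4,\\
u_4&=6.8541c_1+8.4721c_2+5.8541c_3+3.2361c_4 .
\end{align*}
Table~\ref{tH} divides $B(1)\cup B(4)$ into types; type $\I$ is the union of $g$ and $\I^*$. We have $\rho_1<0.528$ for type $3$ and $\rho_1<0.271$ for the other types. Nodes of $A$ reach only $\theta<31.9$ on the arcs $(1,j)$, and only $\theta<38.2$ on the arcs $(4,j)$.

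\begin{table}[ht]
\caption{Neighbors of $H_4$. A dash means $t_i\ge1$.}\label{tH}
\begin{center}\small
\begin{tabular}{|c|l|l|l|}\hline
type&edges to $S$&$(u_1,t_1)$&$(u_4,t_4)$\\\hline
$3$&simple, to $x_4$&$(1.4977,\ 3/8)$&$(1.6180,\ 0)$\\
$4$&double, to $x_4$&$(2.1180,\ 3/4)$&$(2.2882,\ 0)$\\
$5$&triple, to $x_4$&$(2.4233,\ 0.9818)$&$(2.6180,\ 0)$\\
$r$&simple, to $x_3$&$(2.9953,\ 1/2)$&$(2.9271,\ 0.9045)$\\
$g$&simple, to $x_1$&$(3.7025,\ 0)$&--\\
$\I^*$&the rest of $B(1)$&$u_1\ge5.236$, or $u_1\ge4.493$, $t_1\ge3/8$&--\\
$\IV$&the rest of $B(4)$&--&$u_4\ge2.915$\\\hline
\end{tabular}
\end{center}
\end{table}

The type of a node of $C$ is the pair of its types with respect to $S$ and $S'$. By (T), the types $(3,4)$, $(4,4)$, $(r,4)$ and their transposes do not occur. Table~\ref{tR} is obtained from~\eqref{range}. It lists all types present on the arc $(1,4)$ and, up to transposition, on the arc $(1,1)$. Transposing the type and the arc replaces $\theta$ by $90-\theta$. On the arc $(1,1)$ all ranges have length less than $18$, except those of the types $(3,3)$, $(g,3)$, $(3,g)$, $(g,g)$.

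\begin{table}[ht]
\caption{Ranges, rounded outwards. Here $T$ is any of $3,4,5,r$.}\label{tR}
\begin{center}\small
\begin{tabular}{|ll|ll|ll|}\hline
\multicolumn{2}{|c|}{arc $(1,1)$}&\multicolumn{4}{c|}{arc $(1,4)$}\\\hline
$(3,3)$&$31.3$--$58.7$&$(3,3)$&$26.1$--$68.3$&$(r,5)$&$30.9$--$51.4$\\
$(r,3)$&$20.5$--$32.7$&$(5,3)$&$31.0$--$36.4$&$(g,r)$&$34.5$--$42.1$\\
$(g,3)$&$10.6$--$33.5$&$(r,3)$&$16.3$--$40.4$&$(\I,T)$&below $48.1$\\
$(\I^*,3)$&below $24.6$&$(5,4)$&$41.0$--$45.7$&$(T,\IV)$&above $34.4$\\
$(\I,4)$, $(\I,5)$, $(\I^*,r)$&below $37.5$&$(3,5)$&$45.0$--$75.5$&$(\I,\IV)$&variable\\
$(g,r)$&$30.4$--$47.6$&$(4,5)$&$42.4$--$59.6$&&\\
$(g,g)$&$33.9$--$56.1$&$(5,5)$&$45.0$--$49.4$&&\\
other $(\I,\I)$&variable&&&&\\\hline
\end{tabular}
\end{center}
\end{table}

Nodes of type $(3,3)$ are called {\it central}. Several points are {\it independent} if no non-central node of $C$ reaches two of them.

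\begin{lemma}\label{HH}
Let $S$ and $S'$ be of type $H_4$.

{\rm (a)} If $d=8$ and $P\ne P_8$, then $k(P)\ge7$.

{\rm (b)} If $d\ge9$, then $|C|\ge5$. Moreover, $|C|\ge6$ if $|A|=|A'|=1$, and $|C|\ge7$ if the diameter of $Z$ exceeds $1$.
\end{lemma}

\begin{proof}
Consider the points
$$q_1=(1,1;33.7),\quad q_2=(1,1;56.3),\quad q_3=(1,4;51.6),\quad q_4=(4,1;38.4).$$
Nodes of $A\cup A'$ do not reach them. A non-central node reaching $q_1$ or $q_2$ has a range of length less than $18$ on the arc $(1,1)$. A non-central node of $C$ reaching a point $(1,4;\theta)$ with $\theta\ge51.6$ has type $(3,5)$, $(4,5)$, $(T,\IV)$ or $(\I,\IV)$. It is absent from the arc $(1,1)$ and does not reach $q_4$. Together with the transposed statement, this shows that the four points are independent. Denote by $\nu$ the number of central nodes.

\medskip\noindent
{\bf Claim:} if $\nu=0$, then $|C|\ge5$.

Otherwise $C=\{a_1,\dots,a_4\}$, where $a_l$ reaches $q_l$. Only $a_1$ and $a_2$ are present on the arc $(1,1)$. So $a_2$ reaches $58.1$ there, and then $a_1$ reaches $40$. Hence $a_1$ has type $(g,r)$ or $(\I,\I)$. Similarly, $a_2$ has type $(r,g)$ or $(\I,\I)$.

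Neither of them reaches $(1,4;32)$, so $a_3$ has type $(\I,\IV)$ or $a_4$ has type $(5,3)$. By symmetry, $a_4$ has type $(\IV,\I)$ or $a_3$ has type $(3,5)$. Two possibilities remain for the types of $a_3,a_4$. For $(\I,\IV),(\IV,\I)$ no node reaches $(4,4;45)$. For $(3,5),(5,3)$ no node reaches $(1,4;44)$. The claim is proved.

\medskip\noindent
{\bf Case 1:} $d=8$. Here $k(P)=|A|+|A'|+|C|$, so we may assume that there is a central node $c$. Since $Z$ is a point, for any two neighbors of $S+S'$ we have
$$(a,e)=(\bar a,\bar e)-\sqrt{((\bar a,\bar a)-1)((\bar e,\bar e)-1)}.$$
If both $A$ and $A'$ contain a node of type $3$, this formula shows that these nodes together with $S+S'+c$ span the diagram of $P_8$. So we may assume that $A'$ has no node of type $3$. A node of $A'$ of type $4$ or $5$, or a node of $C$ of type $(3,g)$, would have inner product $-0.534$, $-0.744$ or $+0.106$ with $c$ respectively. So these nodes do not occur either.

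Therefore the nodes of $A'$ reach only $\theta>74.3$ on the arc $(1,1)$, and only $\theta>69.9$ on the arc $(1,4)$. If $|A'|=1$, then the node of $A'$ has $t_1',t_4'<1$. So it has type $r$ and reaches only $\theta>83.9$ on the arc $(1,4)$. Consider the points
$$(1,1;59),\quad(1,1;74),\quad(1,4;69),\quad(1,4;83.8).$$
Central nodes do not reach them. By~\eqref{two}, no node of $C$ reaches the last two, and a node reaching the first two has type $3$ with respect to $S$. By Table~\ref{tR} it has type $(3,g)$, which is excluded. Nodes of $C$ reaching one of the last two points are absent from the arc $(1,1)$. So the points are independent. Counting $c$, we get $|C|\ge4$, and $|C|\ge5$ if $|A'|=1$. Hence $k(P)\ge7$.

\medskip\noindent
{\bf Case 2:} $d\ge9$. The diagram of $Z$ is not elliptic, so every neighbor of $S+S'$ is joined with a facet of $Z$. For a central node $c$ such an edge is neither simple nor double, by (T). So $s_c\ge\cos^2\frac\pi5>\frac58$ at some vertex of $Z$.

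Two central nodes $c,c'$ are joined by an edge of weight at least $1/\sqrt2$, again by (T). Since $(c,c')=5.236-4.236\cosh\dist(o_c,o_{c'})$, we get $\dist(o_c,o_{c'})>0.86$. The open balls $s_c<\frac58$ have radius less than $0.38$. So they are disjoint, and none of them contains $Z$. Hence some point $z_0\in Z$ lies outside all of them. Over $z_0$ central nodes cover nothing on the arcs $(1,1)$, $(1,4)$, $(4,1)$. So each $q_l$ is reached by a non-central node, and $|C|\ge\nu+4$. Together with the claim, this gives $|C|\ge5$.

A node covers $q_1$ only over a ball of radius less than $0.16$. For a non-central node this follows from $\varphi<9$, and for a central one~\eqref{arc} gives $s_c<0.078$. The same holds for $q_2$. So if $Z$ contains a segment of length greater than $0.32(\mu-1)$, each of $q_1,q_2$ is reached by at least $\mu$ nodes, and
\begin{equation}\label{mu}
|C|\ge\nu+2\max(\mu-\nu,1)+2 .
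\end{equation}
If the diameter of $Z$ exceeds $1$, we take $\mu=4$ and get $|C|\ge7$.

Now let $A=\{a\}$ and $|A'|=1$. At some vertex $z$ of $Z$ we have $s_a(z)\ge\frac14$. Since $a$ covers $w_1$ and $w_4$ over $z$, it has type $3$. Then $\gamma(S,a)=1.618$ and $\dist(z,o_a)>0.38$. So~\eqref{mu} with $\mu=2$ gives $|C|\ge6$ unless $\nu=1$.

Over $z$ the node $a$ covers only $\theta<24.2$ on the arc $(1,1)$. Hence a non-central node of $C$ reaches $(1,1;25)$. The same holds for $(1,1;65)$ by symmetry, and for $(1,1;45)$ because of $z_0$. These three points, $q_3$ and $q_4$ are independent. So $|C|\ge\nu+5$, which settles the case $\nu=1$.
\end{proof}

\subsection*{Pairs containing $F_4$}

For $S=F_4$ we have
$$u_1=2c_1+3c_2+2\sqrt2c_3+\sqrt2c_4,\qquad u_2=(3c_1+6c_2+4\sqrt2c_3+2\sqrt2c_4)/\sqrt3 .$$
The type of a neighbor is now the word $[m_1m_2m_3m_4]$ formed by the labels of its edges to $x_1,\dots,x_4$, with $2$ for no edge and $\infty$ for a dotted edge. Put $f=[3223]$. Discarding the types that give parabolic subdiagrams, we obtain Table~\ref{tF}. The sets $B(4)$ and $B(3)$ are described by reversing the words. Nodes of $A$ reach only $\theta<38.2$ on the arcs $(1,j)$ and $(4,j)$, and only $\theta<24.9$ on the arcs $(2,j)$ and $(3,j)$.

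\begin{table}[ht]
\caption{Neighbors of $F_4$.}\label{tF}
\begin{center}\small
\begin{tabular}{|lll|lll|}\hline
$B(1)$&$u_1$&$t_1$&$B(2)$&$u_2$&$t_2$\\\hline
$f$&$1.7071$&$1/2$&$f$&$1.6825$&$7/12$\\
$[m222]$, $m\ge5$&$\ge1.618$&$0$&$[5222]$&$1.4013$&$0.6545$\\
$[m223]$, $m\ge5$&$\ge2.325$&$1/2$&$[m222]$, $7\le m<\infty$&$1.56$--$1.733$&$\ge0.811$\\
$[m322]$, $m\ge4$&$\ge2.914$&$3/4$&$[2225]$&$1.3211$&$0.8727$\\
&&&$[5223]$&$2.2178$&$0.9878$\\
&&&$[2252]$&$2.6422$&$0.8727$\\
&&&joined with $x_2$&$\ge2.8025$&$\ge0$\\\hline
\end{tabular}
\end{center}
\end{table}

The only type in $B(1)\cap B(4)$ is $f$. The types in $B(2)\cap B(3)$ are $f$, $[5222]$, $[2225]$, $[2522]$, $[2252]$ and $[2lm2]$ with $3\le l,m\le5$. For all of them the ratio of $u_2$ and $u_3$, taken in either order, is less than $1.061$. For $[2332]$ we have $u_2=u_3=3.365$ and $t_2=t_3=\frac13$. For the other types $[2lm2]$ the numbers $u_2,u_3$ lie between $4.04$ and $5.45$ and have ratio less than $1.015$; also $t_2,t_3\ge\frac13$, and one of them is at least $\frac23$.

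\begin{lemma}\label{FF}
Let $S$ be of type $F_4$. Then $|C|\ge5$. If $d\ge9$ and $|A|=1$, then $|C|\ge6$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $S'=H_4$. Consider the points
$$(1,1;17.5),\quad(1,1;55),\quad(4,1;55),\quad(2,1;25),\quad(3,1;35),\quad(2,1;53).$$
Nodes of $A\cup A'$ do not reach the last five. If $d\ge9$ and $A=\{a\}$, then $a$ has type $f$. Over a vertex of $Z$ with $s_a\ge\frac14$ it covers only $\theta<17.1$ on the arc $(1,1)$, so the first point is also reached by a node of $C$. It suffices to show that the six points are independent.

On the arcs $(1,1)$ and $(4,1)$, the range of the type $(f,3)$ lies between $32$ and $51$, the ranges of $(f,\I)$ lie above $55.2$, and the other types $(f,\cdot)$ are absent. So a node reaching one of the first three points is not of type $f$ with respect to $S$, and it is present on only one of these two arcs. By the second inequality in~\eqref{two}, it does not reach both points of the arc $(1,1)$.

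The ranges of such a node on the arcs $(2,1)$ and $(3,1)$ lie above $53.5$. By symmetry it suffices to check this on the arc $(2,1)$. For the types $[m222]$, $[2225]$, $[5223]$ we have $t_2>\frac58$, so $t_1'=0$ and $u_1'\ge3.70$, and the range lies above $57$. A node of type $[m322]$ spans $F_4$ with $x_2,x_3,x_4$, so by (T) it has no simple or double edge to $S'$. Here $t_2\ge\frac12$ and $u_2<3.47$. Hence the node is joined in $S'$ only with $x_1'$, so $u_1'\ge5.99$, and the range lies above $53.5$.

It remains to compare the last three points. On the arc $(2,1)$ all ranges have length less than $25$, except possibly those of nodes joined with $x_2$ and having type $3$ with respect to $S'$. The latter lie below $42.6$. So no node reaches both points of this arc. Finally, let a node be present on both arcs $(2,1)$ and $(3,1)$, and consider its type with respect to $S$.
\begin{itemize}
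\item For $f$, $[5222]$, $[2225]$, $[2522]$ and $[2252]$, both ranges lie above $36$.
\item For $[2332]$, they lie below $33$ if the type with respect to $S'$ is $3$, and above $36$ otherwise.
\item For the other types $[2lm2]$ we have $u_1'\ge3.70$. The two half-lengths are less than $8.6$, and the two midpoints exceed $34$ and differ by less than $0.5$.
\end{itemize}
In no case does the node reach $(3,1;35)$ together with $(2,1;25)$ or $(2,1;53)$.

\medskip\noindent
{\bf Case 2:} $S'=F_4$. Nodes of $A\cup A'$ do not reach the points
$$(1,1;45),\quad(4,4;45),\quad(2,2;32),\quad(3,3;32),\quad(2,3;58),\quad(3,2;58).$$
We show that these are independent. A node present on the arc $(1,1)$ or $(4,4)$ has $t_2,t_3,t_2',t_3'\ge\frac12$, so it is absent from the other four arcs. It is not present on both, since the type $(f,f)$ is absent.

Let a node be present on $(2,2)$ and $(3,3)$, or on $(2,3)$ and $(3,2)$. Then either both its types are among $[2522]$ and $[2252]$, or both are $[2332]$, or they are $[2332]$ and $f$. In the first two cases its ranges lie between $37$ and $53$. In the last case they lie below $31$ or above $59$. So it reaches neither $32$ nor $58$ on these arcs.

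Finally, let a node be present on two of the last four arcs having a common index. Its type on the side where the index changes lies in the above list for $B(2)\cap B(3)$. So the two midpoints differ by less than $1.8$. If this type is $[2522]$ or $[2252]$, the half-lengths are less than $14.7$ and $5.4$. Otherwise both are less than $11.4$. So the node does not reach two angles differing by $26$.
\end{proof}

\section{Polytopes in dimension 8}\label{dim8}

\begin{lemma}\label{prism}
If $S$ is of type $H_4$ or $F_4$ and $P(S)$ is a cyclic prism, then $b(S)\ge5$.
\end{lemma}

\begin{proof}
Consider the balls in $P(S)$ over which the neighbors of $S$ cover $w_1$ (if $S=H_4$) or $w_2$ (if $S=F_4$). By Tables~\ref{tH} and~\ref{tF}, their radii are less than $0.45$, except for nodes of type $3$, whose balls have radius less than $0.588$.

Let $v_l$ ($1\le l\le4$) be the vertex of $P(S)$ with diagram $\Lambda-y_l+y_5$, and let $v_0$ be the vertex with diagram $\Lambda-y_1+y_6$. If $y_6$ is not joined with $\Lambda$, the hyperbolic cosines of the distances are as follows:
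$$\begin{array}{c|cccc}
&v_1&v_2&v_3&v_4\\\hline
v_0&1.588&2.479&2.425&1.917\\
v_1&&2.414&2.607&2.414\\
v_2&&&1.712&2.414\\
v_3&&&&1.974
\end{array}$$
Otherwise $v_0$ moves away from $v_1$ along their common edge by at least $0.49$, and all entries of the first row exceed $1.9$. Since $\cosh1.176<1.78$, a ball containing two of these vertices belongs to a node $a$ of type $3$. It contains either $v_2$ and $v_3$, at distance $1.132$, or $v_0$ and $v_1$, at distance $1.037$.

For such a node, the values $s_a=0,\frac14,\frac12$ correspond to the distances $0$, $0.384$, $0.531$ from $o_a$, and the ball is given by $s_a<\frac58$. The diagram of $v_2$ is $D_4$, so in the first case $s_a(v_2)\le\frac12$. This is impossible, since $0.531+0.588<1.132$.

The diagram of $v_1$ is $B_4$, so in the second case $a$ is not joined with $\Lambda-y_1$. Then $o_a$ lies on the edge $v_0v_1$, and $s_a\in\{0,\frac14,\frac12\}$ at both ends. But no two of the three distances add up to $1.037$. Hence at least five balls are needed.
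\end{proof}

The next lemma will also be used in higher dimensions.

\begin{lemma}\label{single}
Suppose that $\Sigma$ contains no two orthogonal subdiagrams of types $H_4$ or $F_4$. Then $\delta(P)\le1$ if $d=8$, and $\delta(P)\le0$ if $d\ge9$.
\end{lemma}

\begin{proof}
Suppose the contrary. By Lemma~\ref{A}, $\Sigma$ has a subdiagram $S$ of type $H_4$ or $F_4$. For every such $S$, the diagram $S^\perp$ contains neither $H_4$ nor $F_4$. By Lemma~\ref{prism} and~\eqref{delta}, $P(S)$ is not a cyclic prism. So $\delta(P(S))\le1$ by Proposition~\ref{known}(b) and Lemma~\ref{A}. Hence $b(S)\le3$ if $d=8$, and $b(S)\le4$ if $d\ge9$.

Fix $S$. By Lemma~\ref{dual}, any closed special subdiagram $X$ containing a neighbor of $S$ satisfies $\delta(P(X))\ge2$. By the previous paragraph, such an $X$ is not of type $H_4$ or $F_4$. It follows that $S$ is the only subdiagram of these types. But then $X^\perp$ contains none of them and $\dim P(X)\ge5$, so by Lemma~\ref{A} no such $X$ exists. Thus $S$ satisfies $(*)$, and we contradict Lemma~\ref{count}.
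\end{proof}

\begin{theorem}\label{th8}
The polytope $P_8$ is the only compact hyperbolic Coxeter $8$-polytope with at most $14$ facets.
\end{theorem}

\begin{proof}
Let $d=8$ and $P\ne P_8$. We must show that $k(P)\ge7$. By Lemma~\ref{single}, we may assume that $\Sigma$ contains subdiagrams $S,S'$ as in Section~\ref{pairs}. Then $k(P)=|A|+|A'|+|C|\ge7$ by Lemmas~\ref{HH}(a) and~\ref{FF}.
\end{proof}

\section{Absence of polytopes in dimensions $\ge 9$}\label{dim9}

\begin{theorem}\label{th9}
For $d\ge9$, every compact hyperbolic Coxeter $d$-polytope has at least $2d$ facets.
\end{theorem}

\begin{proof}
We use induction on $d$. By Proposition~\ref{known}(a), Theorem~\ref{th8} and the induction hypothesis, every polytope of dimension less than $d$, other than $P_8$, has $\delta\le3$.

By Lemma~\ref{single}, we may assume that $\Sigma$ contains subdiagrams $S,S'$ as in Section~\ref{pairs}. We have $b(S)=|A|+|C|$ and $b(S')=|A'|+|C|$. By Lemmas~\ref{HH}(b) and~\ref{FF}, one of these numbers, say $b(S)$, is at least $7$. If $P(S)\ne P_8$, then~\eqref{delta} gives $\delta(P)\le3+4-7=0$.

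Let $P(S)=P_8$. Then $S'$ is of type $H_4$, $|A'|=2$, and $Z$ is the simplex with diagram $[5,3,3,3]$. This simplex has an edge of length $\operatorname{arcosh}\frac{1+\sqrt5}2>1$. Since $b(S')\ge7$, we may assume that $P(S')=P_8$ as well. Then $S$ is of type $H_4$ and $|A|=2$. By Lemma~\ref{HH}(b), $|C|\ge7$. So $b(S)\ge9$, and $\delta(P)\le5+4-9=0$.
\end{proof}

\begin{cor}
Let $P$ be a compact hyperbolic Coxeter $d$-polytope with $d+k$ facets. Then $d\le\max(8,k)$. If $k\le6$ and $P\ne P_8$, then $d\le7$, and for $k=6$ this bound is attained.
\end{cor}

\begin{proof}
The bounds follow from Theorems~\ref{th8} and~\ref{th9}. The diagram of Bugaenko's $7$-polytope with $11$ facets has a node incident to exactly three edges, two double and one dotted (see~\cite[Section~6]{FT1}). Glue the polytope to its mirror image along the corresponding facet. The seven facets orthogonal to the mirror merge with their images, and the other three are duplicated. The result is a compact Coxeter $7$-polytope with $13$ facets.
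\end{proof}

\end{document}
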